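\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{url}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Price of Classical Feedback\\ in the QC-HPC Context}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Price of Classical Feedback}
\institute{}
\maketitle

\begin{abstract}
When a quantum computer serves as an accelerator for high performance computing (HPC), each use of classical feedback is a synchronization point. We determine what it costs to remove these points from phase estimation by Hadamard tests. With $r\le m$ rounds of tasks, $m+\Theta(m/r)$ tasks are necessary and sufficient to obtain $m$ binary digits, up to one task. With a single round, that is, fully asynchronously, the optimal number is $(\kappa+o(1))m$, where $\kappa=1/\log_2(e/2)\approx2.259$. The protocols use an optimal number of calls to the unitary, up to a constant factor, and polynomial classical processing. The lower bounds hold for arbitrary powers and angles, even if the phase has exactly $m$ digits.
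\end{abstract}

\section{Introduction}

A quantum processing unit (QPU) is driven through tasks: a host sends a circuit and receives measured bits. These bits are random, so an answer has to be assembled from many tasks. Tasks that do not depend on each other can be queued together and run in any order. A task whose circuit depends on an earlier result forces a round trip through the host, which can be slow when quantum computing (QC) resources are remote or shared.

Caino-Lores et al.~\cite{source} illustrate this tension with phase estimation. In their synchronous version, each digit waits for the previous one. Their parallel version ends in an inverse quantum Fourier transform, and they observe that it is therefore not fully asynchronous. The comparison is qualitative. Kitaev's algorithm~\cite{kitaev} avoids both kinds of barrier by making more measurements, so a scheduler really faces an \textit{exchange rate between rounds and tasks}.

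In this paper, we determine that rate for the two-register tasks of the synchronous example. Theorem~\ref{thm:rounds} gives the overhead for every number of rounds, up to a constant factor. Theorem~\ref{thm:const} gives the exact leading constant for one round and shows that a second round already improves on it. The main new ingredient is a lower bound from additive combinatorics: a protocol that spends only $D$ tasks more than the number of digits must, with constant probability, use rounds of size $O(D+1)$.

\section{Phase Estimation Tools}\label{sec:tools}

Earlier protocols cluster at two extremes; we quote their costs for $m$ digits and constant failure probability. Iterative estimation~\cite{griffiths,dobsicek} needs only $m+O(1)$ measurements~\cite{berg}, but about $m$ rounds. Without feedback, the schedules of~\cite{higgins,kimmel} make the optimal $O(2^m)$ calls to the unitary using $O(m^2)$ measurements. Svore, Hastings and Freedman~\cite{svore}, the closest work to ours, need $O(m)$ measurements with exponential classical processing, or $O(m\log^*m)$ with efficient processing. Their lower bound is about $m$, and they suggest that an entropic argument could raise its constant. Between the extremes, blocks of digits can be estimated separately and joined~\cite{xiao,shukla}. Protecting each of $b$ blocks by guard digits and a union bound costs order $b\log b$ extra measurements. We reduce this to $O(b)$ and prove that no protocol does better.

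Linden and de Wolf~\cite{linden} study adaptivity for a different cost, the number of calls to the unitary. Recent preprints treat feed-forward rounds for general single-qubit measurements~\cite{hierarchy} and an approximate Fourier transform with linearly many gates~\cite{linearqft}. The latter also decodes phases on blocks classically, and we do not rest our claim on the order $O(m)$ for one round. To our knowledge, the trade-off and the exact constant, with their lower bounds, are new.

We now fix the \textbf{task model}. Logarithms are binary, $\T=\mathbb{R}/\Z$, $\|t\|$ is the distance to the nearest integer, $\omega(t)=e^{2\pi it}$, and $\Gamma_m=\{j/2^m\}\subset\T$. Let $U|\Psi\rangle=\omega(\varphi)|\Psi\rangle$. A \textit{task} $(k,\theta)$, with $k\ge0$ an integer and $\theta\in\T$, is a Hadamard test of $U^k$ on $|\Psi\rangle$ with phase correction $\theta$. Independently of all other tasks, it returns $y\in\{0,1\}$ with probability
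\begin{equation}\label{eq:task}
\cos^2\pi(k\varphi-\theta-y/2).
\end{equation}
In each \textit{round}, the host chooses a batch of tasks from its coins and the results of earlier rounds. Bounds on tasks and rounds apply to every execution. The \textit{work} is the sum of all $k$. A protocol \textit{succeeds} if it outputs $\hat\varphi\in\Gamma_m$ with $\|\hat\varphi-\varphi\|<2^{-m}$.

Let $N_r(m)$ be the least number of tasks with which $r$ rounds succeed with probability at least $2/3$ for every $\varphi$. Let $N_r^{\rm ex}(m)\le N_r(m)$ be the same quantity under the promise $\varphi\in\Gamma_m$ made in~\cite{source}. Classical cost counts arithmetic operations and elementary functions. Angles are real for convenience; rounding them to $b$ bits changes the distribution of $N$ results by at most $\pi N2^{-b}$.

Our protocols use three tools. For an even probability density $f$ on $\T$, an \textit{$f$-probe with multiplier $k$} returns $k\varphi+\xi$, where $\xi$ is fresh noise with density $f$. Put $\rho(f)=\int f(t)\cos2\pi t\,dt$ and $I(f)=\int f\log f$. The first tool is the iterative algorithm~\cite{griffiths,dobsicek} with a random offset. Its noise is the Fej\'er kernel
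\[
F_n(t)=\frac{\sin^2\pi nt}{n\sin^2\pi t}=\sum_{|j|<n}\Bigl(1-\frac{|j|}{n}\Bigr)\omega(jt).
\]
The information it carries was studied in~\cite{hassani}. Write $H_n=\sum_{j\le n}1/j$.

\begin{lemma}\label{lem:chain}
Let $n=2^\ell$. A \emph{chain} of $\ell$ tasks in $\ell$ rounds implements an $F_n$-probe with multiplier $k$ and work at most $nk$. Its noise satisfies $\Pr[n\|\xi\|>s]\le1/(2s)$. Moreover, $\rho(F_n)=1-1/n$ and $I(F_n)=2(H_n-1)\log e-\ell$.
\end{lemma}

\begin{proof}
Draw $\theta$ uniformly and set $z_\ell=0$. For $j=\ell-1,\dots,0$, run the task $(2^jk,\,2^j\theta+z_{j+1}/2)$, and use its result $y_j$ to set $z_j=(z_{j+1}+y_j)/2\in[0,1)$. Return $\theta+z_0$. Since $z_j=2^jz_0$ modulo $1$, each $z_0\in\Gamma_\ell$ has probability
\[
\prod_{j<\ell}\cos^2\pi2^j(k\varphi-\theta-z_0)=F_n(k\varphi-\theta-z_0)/n.
\]
Averaging over $\theta$ gives the density. The tail bound follows from $F_n(t)\le1/(4n\|t\|^2)$. For the last formula, write $\ln F_n=\ln(4\sin^2\pi nt)-\ln(4\sin^2\pi t)-\ln n$ and use $\ln(4\sin^2\pi t)=-2\sum_{j\ge1}\cos(2\pi jt)/j$. Against $F_n$, the first logarithm integrates to $0$ and the second to $-2(H_n-1)$. \qed
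\end{proof}

The second tool is the usual joining of overlapping estimates. The \textit{window} $(s,\ell)$ consists of digits $s+1,\dots,s+\ell$. It is \textit{solved} by any $w$ with $\|w-2^s\varphi\|\le2^{-\ell-3}$.

\begin{lemma}\label{lem:join}
Solutions to windows that partition the first $m$ digits yield a successful output in $O(m)$ operations.
\end{lemma}

\begin{proof}
Suppose $\|\psi-\varphi\|\le2^{-s-3}$, as holds after the first window, and let $w$ solve the next window $(s,\ell)$. The roots of $2^s\psi'=w$ are $2^{-s}$ apart. One lies within $2^{-s-\ell-3}$ of $\varphi$, hence within $2^{-s-2}$ of $\psi$, so it is the root nearest to $\psi$. Replace $\psi$ by it and continue. At the end, round to $\Gamma_m$. \qed
\end{proof}

The third tool selects from a list. Given a window $(s,\ell)$, put $x=2^s\varphi$, $K=2^{\ell+3}$ and $D_K(t)=K^{-1}\sum_{k<K}\cos2\pi kt$. A \textit{check} is a probe with multiplier $2^sk$, where $k$ is uniform in $\{0,\dots,K-1\}$. Its result $a$ satisfies $\E\cos2\pi(kz-a)=\rho D_K(z-x)$ for every $z$. We will also use the geometric sum bound
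\begin{equation}\label{eq:geo}
\Bigl|K^{-1}\sum_{k<K}\omega(kt)\Bigr|\le\frac1{2K\|t\|}.
\end{equation}

\begin{lemma}\label{lem:select}
Let $\rho>0$, and let a list $L$ contain a point within $2^{-\ell-7}$ of $x$. Let $(k_i,a_i)$, $1\le i\le B$, be independent pairs such that
\[
|\E\cos2\pi(k_iz-a_i)-\rho D_K(z-x)|\le\rho/10\qquad\text{for all }z\in L.
\]
Then a maximizer over $L$ of $B^{-1}\sum_i\cos2\pi(k_iz-a_i)$ solves the window, except with probability $|L|e^{-\rho^2B/200}$.
\end{lemma}

\begin{proof}
At the close point, $D_K\ge\cos(\pi/8)>0.9$, so the mean score is at least $0.8\rho$. If $\|z-x\|>1/K$, it is at most $0.6\rho$ by \eqref{eq:geo}. Apply Hoeffding's inequality at the threshold $0.7\rho$ and a union bound. \qed
\end{proof}

\section{Task Modeling with Limited Feedback}

We consider \textbf{two regimes}. In the first, the number of rounds is arbitrary and we find the order of the overhead. In the second, it is fixed and we study the leading constant. In each we describe the protocol first and then prove the lower bound.

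For our \textbf{first regime}, the result is as follows.

\begin{theorem}\label{thm:rounds}
There are absolute constants $c,C>0$ such that, for all $m,r\ge1$:
\begin{enumerate}
\item[(a)] For $0<\delta\le1/3$, an $r$-round protocol fails with probability at most $\delta$ for every $\varphi$ and uses at most $m+C(m/r+\log(1/\delta))$ tasks. Its work is at most $C2^m\log(1/\delta)$, and its classical cost is polynomial in $m/\delta$.
\item[(b)] $N_r^{\rm ex}(m)\ge m-1+cm/r$.
\end{enumerate}
Hence $N_r(m)-m+1$ and $N_r^{\rm ex}(m)-m+1$ are both $\Theta(m/r)$ for $1\le r\le m$.
\end{theorem}

The work in (a) is optimal up to a constant among all quantum algorithms for general phases~\cite{mande}. The protocol runs chains side by side without guard digits. Their errors are frequent, but carry only $O(1)$ bits of entropy per chain, and a few shared checks remove them.

\begin{proof}[of part (a)]
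Let $\beta\ge1$ be an integer and consider a window $(s,\ell)$ with $\ell\le r\beta$. Cut the first $\ell+7$ digits of $x=2^s\varphi$ at positions $0=t_0<\dots<t_b=\ell+7$, where $r_i=t_i-t_{i-1}\le r$ and $b\le\beta+7$. For each $i$, run a chain of length $r_i$ with multiplier $2^{s+t_{i-1}}$. Let $\xi_i$ be its noise and $\tilde d_i$ the integer formed by the first $r_i$ digits of its result. The true $i$th group of digits of $x$ equals $\tilde d_i+u_i$ modulo $2^{r_i}$, where the $u_i$ are independent integers with $|u_i|\le2^{r_i}\|\xi_i\|+1$. By Lemma~\ref{lem:chain},
\[
\E\sqrt{1+|u_i|}\le\sqrt2+\int_0^\infty\min\{1,1/(2t^2)\}\,dt=2^{3/2}.
\]
By Markov's inequality, $\prod_i(1+|u_i|)\le W:=2^{3b+2\beta}$ except with probability $2^{-\beta}$. The number of integer vectors satisfying this inequality is at most
\[
W^2\Bigl(\sum_{u\in\Z}(1+|u|)^{-2}\Bigr)^b\le4^bW^2=2^{O(\beta)}.
\]
Enumerate them by depth-first search, and let $L$ be the list of the corresponding $(\ell+7)$-digit fractions. Apply Lemma~\ref{lem:select} with $O(\beta)$ checks, each a chain of length one, so that $\rho=1/2$. The checks do not depend on $L$ and are issued in the first round. The window is thus solved in $r$ rounds with failure probability at most $2^{1-\beta}$, using $\ell+O(\beta)$ tasks, work $O(\beta2^{s+\ell})$ and $2^{O(\beta)}+O(\ell)$ operations.

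Now partition the $m$ digits into windows $1,\dots,J$, starting from the \textit{least} significant end. Window $j$ has $\beta_j=\lceil\log(4j^2/\delta)\rceil$ and length $r\beta_j$, except that the last may be shorter. Run them concurrently and apply Lemma~\ref{lem:join}. The failure probability is at most $\sum_j\delta/(2j^2)<\delta$. We have $\sum_{j<J}\beta_j\le m/r$, and $\beta_J\le\beta_{J-1}+2$ if $J>1$. Hence $\sum_j\beta_j\le2m/r+\beta_1+2$, which gives the task count. Window $j$ ends by digit $m-j+1$, so the work is $O(\sum_j\beta_j2^{m-j})=O(2^m\log(1/\delta))$. Finally, $2^{\beta_j}\le8m^2/\delta$ bounds the classical cost. \qed
\end{proof}

For the lower bounds, let the phase $X$ be uniform on $\Gamma_m$. Fix the coins, and let $Y$ be the string of results. As in the converse of Verd\'u and Han~\cite{verdu}, for every distribution $Q$ on strings and every $\gamma$,
\begin{equation}\label{eq:vh}
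\Pr[\text{success}]\le\Pr\bigl[P(Y|X)\ge2^{m-\gamma}Q(Y)\bigr]+2^{-\gamma}.
\end{equation}
Indeed, each string $y$ is successful for only one value of $X$. If this pair lies outside the event on the right, it has probability less than $2^{-\gamma}Q(y)$.

We also need one cited result. For a finite subset $G$ of an abelian group, let $\mathcal E(G)$ count the solutions of $x_1+x_2=x_3+x_4$ in $G$. The Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality~\cite[Sects.~2.5, 6.5]{taovu} give the following.

\begin{lemma}\label{lem:bsg}
There is an absolute $C_0$ such that, if $\Lambda\ge2$ and $\mathcal E(G)\ge|G|^3/\Lambda$, then some $G'\subseteq G$ has $|G'|\ge\Lambda^{-C_0}|G|$ and $|G'+G'+G'|\le\Lambda^{C_0}|G'|$.
\end{lemma}

The idea of the proof is that two requirements conflict. Near-perfect past tasks leave a set of candidate phases with small sumsets. A large near-perfect batch makes the sumset $\{x+2x'\}$ large. Green, Manners and Tao~\cite{gmt} use such a dilate to bound the image modulo $2$ of a lattice set with small doubling, and Step~3 adapts their idea.

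\begin{proof}[of part (b)]
Put $M=2^m$, and fix coins for which the success probability is at least $2/3$. Pad with empty rounds and trivial tasks so that every execution has exactly $r$ rounds and $N$ tasks. Since $2^N\ge2M/3$, we have $N\ge m$. Put $\Delta=N-m+16$. We show that some batch of size $n\ge N/r$ has $n=O(\Delta)$, with an absolute constant. This implies (b).

\smallskip\noindent\textit{Step 1: a good history.}
Split $Y=(Y_1,Y_2,Y_3)$, where $Y_2$ holds the results of the first batch of size at least $N/r$. The string $Y_1$ determines that batch, and the possible values of $Y_1$ form a prefix-free set. Write $|Y_j|$ for length and put
\[
R_j=\frac{P(Y_j\mid Y_{<j},X)}{P(Y_j\mid Y_{<j})},\qquad j=1,2,3.
\]
By Kraft's inequality, each event $P(Y_j|Y_{<j})\ge2^{-|Y_j|-4}$ fails with probability at most $1/16$. By \eqref{eq:vh} with $Q$ the law of $Y$, we have $R_1R_2R_3\ge2^{m-4}$ with probability at least $2/3-1/16$. So the intersection $\mathcal A$ of these four events has probability more than $1/3$. On $\mathcal A$ we have $R_j\le2^{|Y_j|+4}$, and therefore
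\[
R_1\ge2^{|Y_1|-\Delta},\qquad R_1R_2\ge2^{|Y_1|+|Y_2|-\Delta},\qquad R_2\ge2^{|Y_2|-\Delta+4}.
\]
Fix a history $u$ with $\Pr[\mathcal A\mid Y_1=u]\ge1/3$. Let $(k_i,\theta_i)$, $1\le i\le n$, be the batch that follows it. Put $\mu(x)=P(x|u)$ and $\sigma=M/2^{|u|}$. Let $G$ be the set of $x$ for which $\mathcal A$ holds with some continuation of $u$, and let $y(x)\in\{0,1\}^n$ be the value of $Y_2$ in one such continuation. Then $\mu(G)\ge1/3$. For $x\in G$, Bayes' rule and the bounds above give
\[
\mu(x)\ge2^{-\Delta}/\sigma,\qquad P(x|u,y(x))\ge2^{n-\Delta}/\sigma,\qquad P(y(x)|u,x)\ge2^{-\Delta}.
\]
Put $\epsilon_i(x)=k_ix-\theta_i-y_i(x)/2$. Using \eqref{eq:task} and $\cos^2\pi t\le e^{-4\|t\|^2}$ for the third inequality, we obtain, for all $y$ and all $x\in G$,
\begin{equation}\label{eq:three}
|G|\le2^\Delta\sigma,\qquad
|\{z\in G:y(z)=y\}|\le2^{\Delta-n}\sigma,\qquad
\sum_i\|\epsilon_i(x)\|^2\le\Delta/4.
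\end{equation}

\smallskip\noindent\textit{Step 2: the past forces additive structure.}
Since $\cos^2\pi t=|(1+\omega(t))/2|^2$, multiplying out the likelihood of $u$ gives
\[
\mu(x)=\Bigl|\sum_{k\in S}\alpha_k\,\omega(kx)\Bigr|^2,\qquad S\subseteq\Z/M\Z,\quad|S|\le2^{|u|}.
\]
Parseval's identity gives $\sum_k|\alpha_k|^2=1/M$. Let $\chi(k)=\sum_{x\in G}\omega(kx)$, so that $\sum_{k\in\Z/M\Z}|\chi(k)|^4=M\mathcal E(G)$. Two applications of Cauchy--Schwarz yield
\begin{align*}
\mu(G)^4&=\Bigl(\sum_{k,k'\in S}\alpha_k\overline{\alpha_{k'}}\,\chi(k-k')\Bigr)^4
\le\frac1{M^4}\Bigl(\sum_{k,k'\in S}|\chi(k-k')|^2\Bigr)^2\\
&\le\frac{|S|^2}{M^4}\sum_{k,k'\in S}|\chi(k-k')|^4
\le\frac{|S|^3}{M^3}\,\mathcal E(G)\le\frac{\mathcal E(G)}{\sigma^3}.
\end{align*}
Thus $\mathcal E(G)\ge\sigma^3/81$. As $\mathcal E(G)\le|G|^3$, this gives $|G|\ge\sigma/5$. By \eqref{eq:three}, Lemma~\ref{lem:bsg} applies with $\Lambda=81\cdot2^{3\Delta}$. It provides $G'\subseteq G$ with
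\begin{equation}\label{eq:small}
|G'|\ge2^{-O(\Delta)}\sigma,\qquad|G'+G'+G'|\le2^{O(\Delta)}|G'|.
\end{equation}

\smallskip\noindent\textit{Step 3: the batch forces growth.}
Suppose $x+2x'=z+2z'$ with all four points in $G'$. Multiply by $k_i$. The angles $\theta_i$ cancel, and doubling removes $y_i(x')/2$ and $y_i(z')/2$. Hence, in $\T$,
\[
\tfrac12\bigl(y_i(x)-y_i(z)\bigr)=\epsilon_i(z)-\epsilon_i(x)+2\epsilon_i(z')-2\epsilon_i(x').
\]
By \eqref{eq:three} and the triangle inequality, the vector of the distances $\|\cdot\|$ of the right-hand sides has Euclidean length at most $3\sqrt\Delta$. So $y(x)$ and $y(z)$ differ in at most $36\Delta$ positions.

Fix $(z,z')$ and count the pairs $(x,x')$. The number of possible strings $y(x)$ is at most $\sum_j\binom nj2^{36\Delta-j}=2^{36\Delta}(3/2)^n$. Each string leaves at most $2^{\Delta-n}\sigma$ choices of $x$. Each $x$ leaves at most two choices of $x'$, because $\Gamma_m$ is cyclic. All $|G'|^2$ sums $x+2x'$ lie in $G'+G'+G'$, so
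\[
|G'|^2\le2^{37\Delta+1}(3/4)^n\,\sigma\,|G'+G'+G'|.
\]
With \eqref{eq:small}, this gives $(4/3)^n\le2^{O(\Delta)}$, and so $n=O(\Delta)$. \qed
\end{proof}

For our \textbf{second regime}, fix $r$ and put $I_r=I(F_{2^r})=2(H_{2^r}-1)\log e-r$. In particular, $I_1=\log(e/2)$. We also allow readout noise when $r=1$. A task has \textit{visibility} $v\in(0,1]$ if its result is flipped independently with known probability $(1-v)/2$.

\begin{theorem}\label{thm:const}
Fix $r\ge1$ and $\varepsilon,\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] For large $m$, an $r$-round protocol fails with probability at most $\delta$ for every $\varphi$ and uses at most $(1+\varepsilon)rm/I_r$ tasks. Its work is $O(2^m)$ and its classical cost is $O(m^{1+\varepsilon})$.
\item[(b)] One-round protocols with at most $(1-\varepsilon)m/I_1$ tasks succeed with probability $o(1)$ on a uniformly random phase in $\Gamma_m$.
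\end{enumerate}
Hence $N_1(m)$ and $N_1^{\rm ex}(m)$ are both $(1/\log(e/2)+o(1))m$. For $r=1$ and visibility $v$, both parts hold with $I_1$ replaced by $I(1+v\cos2\pi t)$.
\end{theorem}

One round thus costs $2.258\ldots$ tasks per digit, while two rounds cost at most $1.78$ and three at most $1.54$. In general $I_r>r-1.22$, since $H_n-\ln n$ exceeds Euler's constant.

The protocol is a concatenated code in the sense of Forney~\cite{forney}. Short windows are decoded at capacity, and probes shared between windows repair the failures. Sharing a probe between digit positions, and subtracting preliminary estimates from it, is an idea of~\cite{svore}.

\begin{proof}[of part (a)]
Let $f$ be an even density that is a trigonometric polynomial of degree $\nu$. Suppose $\rho=\rho(f)>0$, so that $I=I(f)>0$. We show that one batch of $(1+\varepsilon)m/I$ $f$-probes suffices, with multipliers summing to $O(2^m)$. The claim follows by taking $f=F_{2^r}$ and running the chains side by side. For visibility $v$, a chain of length one has $f=1+v\cos2\pi t$. Fix a small $0<\eta<\min\{1,I/8\}$. Implied constants may depend on $f,\eta,\delta$.

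\smallskip\noindent\textit{Step 1: one window at capacity.}
Fix $p>0$. We claim that, for large $\ell$, a window $(s,\ell)$ is solved with failure probability at most $p$ by $\ell/(I-4\eta)+O_p(1)$ checks and $O_p(\ell2^\ell)$ operations.

Put $\tau=2^\eta-1$ and $q=(f+\tau)/(1+\tau)$. Then $\int f\log q\ge I-\eta$, and $\log q$ is bounded and Lipschitz. Choose an integer $h\ge16$ such that $\log q$ varies by at most $\eta$ over distance $1/h$. With $K=2^{\ell+3}$, let $Z$ be the grid of spacing $1/(hK)$. Make $n=\lceil\ell/(I-4\eta)\rceil$ checks $(k_i,a_i)$ and set
\[
L=\Bigl\{z\in Z:\ \sum_i\log q(a_i-k_iz)\ge n(I-3\eta)\Bigr\}.
\]
At the grid point nearest to $x=2^s\varphi$, the sum is at least $\sum_i\log q(\xi_i)-n\eta$. By Chebyshev's inequality, this point is in $L$ except with probability $O(1/n)$.

Put $\lambda=\nu/\tau$, and call $z$ exceptional if $\|j(x-z)\|<\lambda/K$ for some $1\le j\le\nu$. For each $j$, these points lie in $j$ arcs of total length at most $2\lambda/K$. So $Z$ has at most $\nu(2\lambda h+\nu)$ exceptional points. For any other $z$, expand $q$ in its Fourier series, whose coefficients have modulus at most $1$. By \eqref{eq:geo},
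\[
\E\,q(a_i-k_iz)\le1+\nu/\lambda=2^\eta.
\]
Markov's inequality gives $\Pr[z\in L]\le2^{-n(I-4\eta)}\le2^{-\ell}$. Since $|Z|=8h2^\ell$, we get $\E|L|=O(1)$, and $|L|=O(1/p)$ except with probability $p/3$. Lemma~\ref{lem:select}, with $O_p(1)$ further checks, proves the claim.

\smallskip\noindent\textit{Step 2: shared probes.}
Put $C_1=800/\rho^2$, $d=\lceil2C_1/\eta^2\rceil$ and $p=\rho/(40d)$. Choose an integer $g$ with $2\pi d2^{-g}\le\rho/20$. These are constants. Put
\[
\ell=\lceil\eta\log m\rceil,\qquad B=\lceil C_1\log m\rceil,\qquad R=\lfloor(m-2\log m)/(d\ell)\rfloor.
\]
Partition the first $dR\ell$ digits into $dR$ windows $(s_j,\ell)$, and let $x_j=2^{s_j}\varphi$. Apply Step~1 to each longer window $(s_j,\ell+g)$. This gives independent estimates $\tilde x_j$ with $\|\tilde x_j-x_j\|\le2^{-\ell-g-3}$, each except with probability $p$.

Index the windows by $\{0,\dots,d-1\}\times\Z/R\Z$. For $0\le t<B$ and $b\in\Z/R\Z$, form the \textit{line} $\{(\alpha,b+\alpha t):0\le\alpha<d\}$. Each window lies on $B$ lines. For large $m$ we have $dB\le R$, so two lines share at most one window. For each line, draw fresh uniform $k_j\in\{0,\dots,2^{\ell+3}-1\}$ for its windows, and make one probe with multiplier $\sum_jk_j2^{s_j}$. None of these multipliers depends on any result.

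To decode window $j$, take each line through it and subtract $\sum_{j'\ne j}k_{j'}\tilde x_{j'}$ from the result of its probe. What remains is $a=k_jx_j+\xi+\zeta$, where $\|\zeta\|\le d2^{-g}$ except with probability $dp$. The term $\zeta$ changes $\E\cos2\pi(k_jz-a)$ by at most $2\pi d2^{-g}+2dp\le\rho/10$. The $B$ pairs $(k_j,a)$ are independent, because the lines meet only in $j$. By Lemma~\ref{lem:select} with $L=\Gamma_{\ell+7}$, the window is solved except with probability $2^{\ell+7}e^{-\rho^2B/200}\le m^{-2}$, for large $m$.

\smallskip\noindent\textit{Step 3: the last digits.}
There remain $O(\log m)$ digits. Treat each as a window of length one. Solve the $j$th from the end by Lemma~\ref{lem:select} with $L=\Gamma_8$, using $O(\log(2j/\delta))$ checks for failure probability $\delta/(4j^2)$. Then apply Lemma~\ref{lem:join}.

The total failure probability is at most $1/m+\delta/2\le\delta$ for large $m$. Since $BR\le\eta m$, the number of probes is at most $m/(I-4\eta)+\eta m+o(m)$. The multipliers of Step~3 sum to $O(\sum_j2^{m-j}\log(2j/\delta))=O(2^m)$. Each of the other $O(m)$ multipliers is $O(2^m/m^2)$. Decoding takes $O(dR\,2^\ell\log m)=O(m^{1+\eta})$ operations. Taking $\eta$ small finishes the proof. \qed
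\end{proof}

\begin{proof}[of part (b)]
We treat any visibility $v$ and write $I=I(1+v\cos2\pi t)$. Fix the coins and pad to $N=\lfloor(1-\varepsilon)m/I\rfloor$ tasks $(k_i,\theta_i)$, with results $y_i$. All estimates below are uniform in the choice of tasks. Group the tasks by $k_i$ modulo $2^m$. Call a group \textit{heavy} if it has more than $\sqrt N$ tasks, and call the remaining tasks \textit{light}.

The likelihood of the results of a heavy group is a nonnegative trigonometric polynomial of degree at most $N$ in $t=k_iX$. Each Fourier coefficient is bounded by the mean, so the polynomial is at most $2N+1$ times its mean over $t\in\T$. Let $Q$ be the product of these means over the heavy groups, times the uniform distribution on the light results. There are at most $\sqrt N$ heavy groups, so
\[
\log\frac{P(Y|X)}{Q(Y)}\le\sqrt N\log(2N+1)+\sum_{i\text{ light}}\log\bigl(2P(y_i|X)\bigr).
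\]
Given $X$, the summands are independent and have bounded variance. Their means are $g(k_iX-\theta_i)$, where
\[
g(t)=\tfrac12\sum_{\pm}(1\pm v\cos2\pi t)\log(1\pm v\cos2\pi t)
\]
is continuous and has integral $I$. Put $\eta=\varepsilon I/4$, and choose a real trigonometric polynomial $\bar g\ge g$ with integral at most $I+\eta$. For $j\ne0$, multiplication by $j$ on $\Z/2^m\Z$ is at most $|j|$-to-one. Therefore
\[
\E\Bigl|\sum_{i\text{ light}}\omega\bigl(j(k_iX-\theta_i)\bigr)\Bigr|^2
\le\bigl|\{(i,i')\text{ light}:jk_i\equiv jk_{i'}\}\bigr|\le|j|N^{3/2}.
\]
So the nonconstant terms of $\bar g$ contribute $O(N^{3/4})$ in $L^2$ to $\sum_{i\text{ light}}\bar g(k_iX-\theta_i)$. By Chebyshev's inequality, except with probability $O(N^{-1/2})$,
\[
\log\frac{P(Y|X)}{Q(Y)}\le N(I+2\eta)\le(1-\varepsilon/2)m.
\]
Apply \eqref{eq:vh} with $\gamma=\varepsilon m/4$, and average over the coins. \qed
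\end{proof}

\section{Perspective on the Role of Classical Feedback}

These bounds tell a runtime how often to synchronize. Suppose that each task occupies the QPU for time $\tau$, as is reasonable when the powers of $U$ have circuits of comparable size. Suppose also that each round adds latency $\lambda$, with $\tau\le\lambda\le m\tau$. A budget of $N$ tasks and $r$ rounds then takes time $N\tau+r\lambda$.

\begin{corollary}
The least time of a budget that allows success probability $2/3$ is $m\tau+\Theta(\sqrt{m\tau\lambda})$. This order is attained with $r=\lceil\sqrt{m\tau/\lambda}\,\rceil$ rounds.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:rounds}(a). For any feasible budget, the excess $E=(N-m)\tau+r\lambda$ is at least $\tau$. By Theorem~\ref{thm:rounds}(b), $2E\ge E+\tau\ge cm\tau/r+r\lambda\ge2\sqrt{cm\tau\lambda}$. \qed
\end{proof}

The fully synchronous schedule has excess about $m\lambda$, and the best fully asynchronous one has excess at least $(1.25-o(1))m\tau$. Both are beaten by an unbounded factor when $\lambda=o(m\tau)$. In all our protocols the task graph is fixed before execution, so the number of tasks on the critical path is known when resources are requested.

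The results have limits. They are asymptotic, and the constants in Theorem~\ref{thm:rounds} are far from optimized. They assume an exact eigenstate and the tasks \eqref{eq:task}; joint measurements of several control qubits fall outside the lower bounds. We do not address the variational example of~\cite{source}. For fixed $r\ge2$, the optimal number of tasks per digit lies asymptotically between $1+c/r$ and $r/I_r$, and its exact value remains open.

\end{document}
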